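\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
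\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[A Brill-Noether-Petri theorem]{A Brill-Noether-Petri theorem for moduli spaces of stable bundles in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension at least two, let $H$ be an ample line bundle, and let $M$ be any irreducible component of a moduli space of $H$-stable vector bundles on $X$. We blow up general points of $X$ and twist the bundles of $M$ by $mH$ minus the exceptional divisor. We prove that for $m$ large, and for any number of points, the resulting Brill-Noether loci $W^k\subset M$ obey the same laws as on a general curve. The Petri map is injective at every bundle. The locus $W^k$ is non-empty if and only if the generalized Brill-Noether number $\rho^k$ is non-negative, and it then has dimension $\rho^k$. Over the smooth part of $M$ it is singular exactly along $W^{k+1}$. It is irreducible if $\rho^k>0$, and its monodromy contains the alternating group if $\rho^k=0$. No condition is imposed on the geometry of $X$, on the rank or on the Chern classes of the bundles in $M$.
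\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$, let $H$ be an ample line bundle and let $\cM=M_{X,H}(r;c_1,\dots,c_s)$ be the moduli space of $H$-stable vector bundles of rank $r$ with Chern classes $c_i$. Brill-Noether theory studies the subvarieties of $\cM$ along which cohomology jumps. Its model is the Picard variety of a general curve, where one number $\rho$ governs everything. The locus of line bundles with at least $k$ sections is non-empty if $\rho\geq 0$ (Kempf, Kleiman-Laksov). It has dimension $\rho$ and is empty if $\rho<0$ (Griffiths-Harris). It is smooth away from the next locus (Gieseker) and irreducible if $\rho>0$ (Fulton-Lazarsfeld). We refer to \cite{ACGH} for these results, and to \cite{EH} for the monodromy when $\rho=0$.

Costa and Mir\'o-Roig \cite{CM} constructed Brill-Noether loci $W^k$ in any dimension, for bundles with $H^i=0$ for $i\geq 2$, and introduced the number $\rho^k=\dim \cM-k(k-\chi)$. They asked whether $\rho^k<0$ forces $W^k$ to be empty, whether $\rho^k\geq 0$ forces it to be non-empty, and whether its dimension is then $\rho^k$ (\cite{CM}; Question 2.10). They found positive answers for certain loci on Hirzebruch surfaces and for instanton bundles, and counterexamples on $\PP^1\times\PP^1$.

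Later work has mostly concerned surfaces (see the survey \cite{CHN}). The classical behaviour persists on K3 surfaces when $c_1$ is minimal or indecomposable (\cite{Yo}, \cite{Ma}, \cite{GK}), and there are partial results of the same kind on other regular surfaces \cite{GK}. On the other hand, the loci are often reducible already on $\PP^2$ (\cite{GLL}, \cite{Wa}). Existence results for line bundles on irregular varieties are given in \cite{MPP}. On curves, loci twisted by a fixed general bundle have also been studied: they satisfy the Petri theorem on the Picard variety of a general curve \cite{Te}, but can have excess dimension in higher rank \cite{HHN}. To our knowledge, no analogue of the full classical theorem was available for arbitrary varieties or arbitrary moduli spaces.

The purpose of this paper is to prove one. The classical theorem needs a general curve, and we must say what takes the place of this hypothesis. We use the blow-up $\widetilde X$ of $X$ at a general finite set $Z$. Pulling back and twisting identifies $\cM$ with an open subset of a moduli space of stable bundles on $\widetilde X$. On this subset the vanishing hypothesis of \cite{CM} holds, and the Brill-Noether loci are
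\[ \{E\in\cM \mid h^0(E(m)\otimes I_Z)\geq k\}. \]
We show that \emph{if $n\geq 2$ and $m$ is large, all the classical statements listed above hold for these loci, on every component of $\cM$}. In particular, the three questions of \cite{CM} have an affirmative answer for them. The component may be singular, non-complete or of excess dimension.

Applied to a single bundle $E$, the theorem says that general points impose conditions of maximal rank on $E(m)$. For $E=\Omega^p_{\PP^n}$ this is the theorem of Hirschowitz and Simpson \cite{HS}. For line bundles and multiple points, the analogous statement is due to Alexander and Hirschowitz \cite{AH}. A Brill-Noether theorem needs more, because a set $Z$ which is general in $X$ is special for some bundles of $\cM$. For each $E$ we have to control the special sets $Z$ up to a large prescribed codimension. We do this by letting many of the points collide, a familiar device in interpolation problems (see for instance \cite{Ev}). Our collision has linear parameters, and stability implies that they move the evaluation map as a generic matrix.

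The paper is organized as follows. In section 2 we define the loci and state the main result, Theorem \ref{main}. In section 3 we study the conditions imposed by general points on stable bundles and on their extensions. In section 4 we fix finitely many bundles and describe the Brill-Noether loci in the space of sets $Z$. In section 5 we exchange the roles of the bundles and the points, and prove the main theorem. Section 6 contains applications to Picard varieties and instanton bundles.

\vskip 2mm\noindent{\bf Notation:} We work over $\CC$. Throughout, $X$ is smooth, irreducible and projective of dimension $n\geq 2$, and $E(m)=E\otimes H^m$. Stability refers to the slope $\mu(E)=c_1(E)H^{n-1}/\rk E$. We fix a non-empty moduli space $\cM$ as above, with $r\geq 1$, and put
\[ d=\dim\cM,\qquad \nu=\chi(E(m))/r\quad (E\in\cM). \]
Recall that $\cM$ is of finite type, that $T_E\cM=\Ext^1(E,E)$, and that a universal bundle exists \'etale locally \cite{HL}. A \emph{subvariety} is irreducible, reduced and locally closed. The length of a finite scheme $\Gamma$ is $|\Gamma|$, and $\cC_N\subset\Hilb^N(X)$ is the open set of reduced subschemes. We write $m\gg0$ for a lower bound that depends only on $X$, $H$, $\cM$ and the constants fixed in the statement. It never depends on the bundles, on the finite subschemes or on the number of general points. We use freely that, for $B$ in a bounded family of bundles and $\Gamma$ of bounded length, $B(m)\otimes I_\Gamma$ has no higher cohomology for $m\gg0$.

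\section{Brill-Noether loci and blow-ups}

In this section we introduce the loci to be studied and state the main theorem.

Let $Z\subset X$ be a subscheme of length $N$, and let $m\gg0$. For $E\in\cM$, the sheaf $E(m)\otimes I_Z$ has no cohomology in degrees $\geq2$. Its $H^0$ and $H^1$ are the kernel and the cokernel of
\begin{equation}\label{ev}
H^0(E(m))\longrightarrow H^0(E(m)|_Z).
\end{equation}
As $E$ and $Z$ vary, (\ref{ev}) is locally a morphism of vector bundles. We set
\[\chi=\chi(E(m)\otimes I_Z)=r(\nu-N).\]

\begin{definition}
For a subvariety $M\subset\cM$, the {\bf Brill-Noether locus} $W^k_Z(M)$ is the determinantal subscheme of $M$ where the kernel of (\ref{ev}) has dimension at least $k$. Its {\bf Brill-Noether number} is $\rho^k(M)=\dim M-k(k-\chi)$.
\end{definition}

Suppose that $Z=\{z_1,\dots,z_N\}$ is reduced. Let $\pi:\widetilde X\to X$ be its blow-up, with exceptional divisor $\Delta=\sum\Delta_i$, and put $\widetilde E=\pi^*(E(m))\otimes\cO(-\Delta)$. Since $R\pi_*\cO(-\Delta)=I_Z$, we have $H^i(\widetilde E)=H^i(E(m)\otimes I_Z)$. The following standard fact shows that the $W^k_Z$ are the loci of \cite{CM}, taken in an open subset of a moduli space on $\widetilde X$.

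\begin{proposition}
For $t$ large, $E\mapsto\widetilde E$ is an open embedding of $\cM$ in a moduli space of $(t\pi^*H-\Delta)$-stable bundles on $\widetilde X$.
\end{proposition}
\begin{proof}
A saturated subsheaf $G\subset\pi^*E$ of rank $0<g<r$ determines a saturated subsheaf $G_0\subset E$. We have $c_1(G)=\pi^*c_1(G_0)+\sum b_i\Delta_i$, where $b_i$ is the order of vanishing of $\det G_0\to\bigwedge^gE$ at $z_i$. Put $\epsilon=g\mu(E)-c_1(G_0)H^{n-1}\geq 1/r$. By boundedness, $\bigwedge^gE$ embeds in a sum of copies of a fixed $\cO_X(h)$. So some divisor in $|hH-c_1(G_0)|$ has multiplicity at least $b_i$ at $z_i$. Multiplicities are bounded by a constant times the degree, whence $b_i\leq\kappa\epsilon$ with $\kappa$ independent of $E$ and $G$. Therefore
\[ g\mu(\pi^*E)-\deg G=t^{n-1}\epsilon-\textstyle\sum b_i>0\quad\text{if } t^{n-1}>N\kappa, \]
and $\widetilde E$ is stable. The map is injective because $\pi_*\pi^*E=E$, and it is \'etale because $\Ext^i(\widetilde E,\widetilde E)=\Ext^i(E,E)$ for all $i$.
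\end{proof}

\begin{theorem}\label{main}
There is an integer $m_0$, depending only on $X$, $H$ and $\cM$, with the following property. Let $m\geq m_0$ and $N\geq0$. Let $M$ be an irreducible component of $\cM$ with its reduced structure, or more generally any subvariety of $\cM$. Then, for a general set $Z$ of $N$ points and every $k>\max\{0,\chi\}$:
\begin{itemize}
\item[(i)] For every $E\in\cM$, the Petri map
\[ H^0(\widetilde E)\otimes H^{n-1}(\widetilde E^*\otimes K_{\widetilde X})\longrightarrow H^{n-1}(\widetilde E\otimes\widetilde E^*\otimes K_{\widetilde X}) \]
is injective.
\item[(ii)] $W^k_Z(M)\neq\emptyset$ if and only if $\rho^k(M)\geq0$. In this case it has pure dimension $\rho^k(M)$.
\item[(iii)] The scheme $W^k_Z(M_{\rm reg})$ is dense in $W^k_Z(M)$, normal and Cohen-Macaulay. Its singular locus is $W^{k+1}_Z(M_{\rm reg})$.
\item[(iv)] If $\rho^k(M)>0$, then $W^k_Z(M)$ is irreducible.
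\item[(v)] If $\rho^k(M)=0$, then $W^k_Z(M)$ is a reduced finite set, and its monodromy group as $Z$ varies contains the alternating group.
\end{itemize}
\end{theorem}

For $k\leq\max\{0,\chi\}$ the locus is all of $M$. The theorem is proved in section 5.

\begin{remark}
(1) The hypothesis $n\geq2$ is necessary. For $n=r=1$ the loci are translates of the classical ones, and the statement fails on hyperelliptic curves of genus at least $3$.

(2) Stability cannot be dropped either. The rigid bundle $E=\cO\oplus\cO(1)$ on $\PP^n$ has $H^0(\widetilde E)\neq0\neq H^1(\widetilde E)$ whenever $h^0(\cO(m))<N<h^0(\cO(m+1))$.

(3) We do not give an explicit value of $m_0$, and we make no claim about bundles on $\widetilde X$ which are not of the form $\widetilde E$. Without the twist, that is for $m=N=0$, the statement is false by \cite{CM}; Example 2.11.
\end{remark}

\section{Stable bundles and general points}

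Here we prove an interpolation result with a bounded error, and deduce from it the two exact statements needed later, Propositions \ref{separate} and \ref{onto}.

For a space of sections $U$ and a finite set $Y$, let $U(-Y)$ be the subspace of sections vanishing on $Y$. The first lemma adapts a stationarity argument from the theory of secant varieties (\cite{Ad}, \cite{BC}).

\begin{lemma}\label{balanced}
Let $B$ be a vector bundle of rank $b$, let $U\subset H^0(B)$ and put $\sigma=\dim U/b$. Assume that $\dim(U\cap H^0(G))\leq\sigma\rk G$ for every saturated subsheaf $G\subset B$. Let $Y$ be a general finite set.
\begin{itemize}
\item[(a)] If $|Y|\geq\sigma+b$, then $U(-Y)=0$.
\item[(b)] If $|Y|\leq\sigma-b^2$, then $U\to H^0(B|_Y)$ is surjective.
\end{itemize}
\end{lemma}
\begin{proof}
Let $G_Y$ be the saturation of the subsheaf generated by $U(-Y)$, and let $g_i$ be its rank for a general set $Y$ of $i$ points. The sequence $g_i$ is non-increasing, and adding a general point to such a $Y$ lowers $\dim U(-Y)$ by exactly $g_i$.

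(a) Suppose that $g_N>0$ for some $N\geq\sigma+b$. The $b+1$ numbers $g_{N-b}\geq\dots\geq g_N$ lie in $[1,b]$, so $g_i=g_{i+1}=g>0$ for some $i\geq\sigma$. If $Y'$ is a general set of $i+1$ points and $Y\subset Y'$ has $i$ points, then $G_{Y'}\subset G_Y$ are saturated of the same rank, hence equal. Thus $G_Y$ does not change when one point of $Y$ is replaced by a general point. Replacing the points one at a time, we see that $G_Y=G$ is independent of the general set $Y$ of $i$ points.

Put $U'=U\cap H^0(G)$. Then $U'(-Y)=U(-Y)$ generates $G$ generically, and so does $U'(-Y_0)$ for every $Y_0\subset Y$. Each point of $Y$ therefore imposes $g$ conditions on $U'$, and
\[ 0<\dim U'(-Y)=\dim U'-ig\leq(\sigma-i)g\leq0, \]
a contradiction.

(b) Let $i_0\leq\sigma$ be the first index with $g_{i_0}<b$. By (a),
\[ b\sigma=\textstyle\sum_i g_i\leq bi_0+(b-1)(\sigma+b+1-i_0). \]
Hence $i_0\geq\sigma-b^2+1$, which proves (b).
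\end{proof}

\begin{definition}
A vector bundle is {\bf $\cM$-filtered} if it is a successive extension of bundles in $\cM$.
\end{definition}

Such bundles are semistable, and those of bounded rank form a bounded family. Part (b) of the next lemma is the estimate used in the construction of moduli spaces (\cite{HL}; Section 4.4).

\begin{lemma}\label{margin}
Fix $b_0$. There is $\delta>0$ such that the following holds for $m\gg0$. Let $B$ be $\cM$-filtered of rank at most $b_0$, and let $G\subset B$ be a non-zero saturated subsheaf.
\begin{itemize}
\item[(a)] If $\mu(G)=\mu(B)$, then $G$ is an $\cM$-filtered subbundle of $B$.
\item[(b)] If $\mu(G)<\mu(B)$, then $h^0(G(m))\leq\nu\rk G-\delta m^{n-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We use induction on $\rk B$. Let $E\in\cM$ be the first step of the filtration. By semistability, $G\cap E$ and $G/(G\cap E)$ are zero or of slope $\mu(B)$. Since $E$ is stable and $G\cap E$ is saturated in it, $G\cap E$ is $E$ or $0$. In the first case apply induction to $G/E\subset B/E$. In the second case, $G$ embeds in $B/E$ and has the same slope as its saturation there. The two agree in codimension one, hence everywhere because $G$ is reflexive. By induction, $G$ is an $\cM$-filtered subbundle of $B/E$, and hence of $B$.

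(b) By the Le Potier-Simpson estimate (\cite{HL}; Section 3.3), there is a constant $\kappa$ such that every semistable sheaf $G'$ of rank at most $b_0$ satisfies
\[ \frac{h^0(G'(m))}{\rk G'}\leq\frac{H^n}{n!}\max\Big\{0,\;m+\frac{\mu(G')}{H^n}+\kappa\Big\}^n. \]
The Harder-Narasimhan factors of $G$ have slope at most $\mu(B)$, and the last one has slope at most $\mu(G)$. Summing over them gives (b) whenever $\mu(G)\leq\mu_0$, for a sufficiently negative constant $\mu_0$. The saturated subsheaves with $\mu(G)\geq\mu_0$ form a bounded family by Grothendieck's lemma (\cite{HL}; Lemma 1.7.9). They have finitely many Hilbert polynomials and satisfy $h^0(G(m))=\chi(G(m))$ for $m\gg0$. For them, (b) follows from Riemann-Roch and $\mu(G)<\mu(B)$.
\end{proof}

\begin{corollary}\label{rough}
Fix $\gamma$ and let $m\gg0$. Let $E\in\cM$, let $\Gamma$ be a subscheme with $|\Gamma|\leq\gamma$, and let $Y$ be a general finite set. Then $H^1(E(m)\otimes I_{\Gamma\cup Y})=0$ if $|\Gamma\cup Y|\leq\nu-r^2$, and $H^0(E(m)\otimes I_{\Gamma\cup Y})=0$ if $|\Gamma\cup Y|\geq\nu+r$.
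\end{corollary}
\begin{proof}
Since $n\geq2$, we may assume $\delta m^{n-1}\geq r\gamma$. By Lemma \ref{margin}(b), Lemma \ref{balanced} applies to $U=H^0(E(m)\otimes I_\Gamma)$, with $\sigma=\nu-|\Gamma|$.
\end{proof}

\begin{notation}
From now on we fix the following constants. None of them depends on $m$.
\[ C=6d,\qquad p=\dim\Hilb^C(X)+rC,\qquad a=r^2+n(p+1),\qquad j=a+r, \]
\[ b_0=r^2(d+6),\qquad q=b_0(a+j+C+b_0)+j,\qquad \ell=\tbinom{q+1}{2}+j. \]
Notice that $j>a\geq r^2+d$.
\end{notation}

In the next statement the subscheme $S$ is arbitrary and may depend on $Y$. The proof is an infinitesimal argument in the style of Terracini's lemma.

\begin{proposition}\label{separate}
Let $m\gg0$, $E\in\cM$ and $|\Gamma|\leq\ell$. Let $Y$ be a general finite set with $|\Gamma\cup Y|\leq\nu-a$. Then $H^1(E(m)\otimes I_{\Gamma\cup Y\cup S})=0$ for every subscheme $S$ of length $C$ disjoint from $\Gamma\cup Y$.
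\end{proposition}
\begin{proof}
Put $F=E(m)$ and $U=H^0(F\otimes I_\Gamma)$. Suppose the statement fails. Then for general $Y=\{y_i\}$ there are $S$ and functionals $\eta\in H^0(F|_S)^*$ and $\lambda_i\in F_{y_i}^*$, not all zero, with
\begin{equation}\label{relation}
\eta(s|_S)=\textstyle\sum_i\lambda_i(s(y_i))\quad\text{for all } s\in U.
\end{equation}
By generic smoothness we can choose $S$, $\eta$ and the $\lambda_i$ as holomorphic functions of $Y$ near a general point $Y^0$. For $m\gg0$, subschemes of length at most $\ell+C+p$ impose independent conditions on $H^0(F)$. So at least $p+1$ of the $\lambda_i$ are non-zero at $Y^0$, say $\lambda_1,\dots,\lambda_{p+1}$.

The pairs $(S,\eta)$ form a scheme of dimension $p$. Hence the map sending $Y$ to the functional $s\mapsto\eta(s|_S)$ in $U^*$ has differential of rank at most $p$. Its kernel at $Y^0$ contains a non-zero vector $(v_i)\in\bigoplus_{i\leq p+1}T_{y_i}X$. Differentiating (\ref{relation}) in this direction gives
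\begin{equation}\label{derivative}
\textstyle\sum_{i\leq p+1}\lambda_i(d_{y_i}s(v_i))=0\quad\text{for all } s\in U(-Y^0).
\end{equation}
Now apply Corollary \ref{rough} to the union of $\Gamma$ with the first infinitesimal neighbourhoods of $y_1,\dots,y_{p+1}$, and to the remaining points of $Y^0$. The total length is at most $\nu-a+n(p+1)=\nu-r^2$. As $Y^0$ is general, it follows that
\[ U(-Y^0)\longrightarrow\textstyle\bigoplus_{i\leq p+1}F_{y_i}\otimes T^*_{y_i}X \]
is surjective. This contradicts (\ref{derivative}).
\end{proof}

We now introduce the scheme onto which the points will collide.

\begin{notation}\label{cluster}
Given a point $o\in X$ with local coordinates $x_1,\dots,x_n$, let $\Gamma\subset\Gamma^+$ be the subschemes supported at $o$ with ideals
\[ I_\Gamma=(x_1,x_2)^q+(x_3,\dots,x_n),\qquad I_{\Gamma^+}=(x_1,x_2)^{q+1}+(x_3,\dots,x_n). \]
Then $|\Gamma|=\ell-j$. The quotient $Q=I_\Gamma/I_{\Gamma^+}$ has dimension $q+1$ and is killed by the maximal ideal. If $F$ is a vector bundle, a section of $F\otimes I_\Gamma$ has a leading term in $F_o\otimes Q$. Contracting it with $w\in Q^*$ defines a linear map
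\[ \varphi(w):H^0(F\otimes I_\Gamma)\longrightarrow F_o. \]
We use the same symbol for its restriction to any subspace.
\end{notation}

\begin{definition}
A {\bf test scheme} is a subscheme $T=\Spec A\subset\cM$ which is either a set of at most six reduced points, or the first infinitesimal neighbourhood in a subvariety $M$ of a smooth point of $M$. We denote by $\cE$ the corresponding bundle on $X\times T$, and regard it as a vector bundle on $X$ with an action of $A$.
\end{definition}

\begin{proposition}\label{onto}
Let $m\gg0$, let $T$ be a test scheme, put $\cF=\cE(m)$, and let $\Gamma$ be as in Notation \ref{cluster}. Let $Y$ be a general finite set with
\[ \nu-a-j-C\leq|\Gamma\cup Y|\leq\nu-r^2. \]
Then $V=H^0(\cF\otimes I_{\Gamma\cup Y})$ is a free $A$-module which commutes with base change, and
\[ \varphi:Q^*\longrightarrow\Hom_A(V,\cF_o) \]
is surjective.
\end{proposition}
\begin{proof}
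By Corollary \ref{rough}, $E(m)\otimes I_{\Gamma\cup Y}$ has no higher cohomology for $E\in T$. So $V$ is free, and $V\otimes_AK=H^0((\cF\otimes_AK)\otimes I_{\Gamma\cup Y})$ for every finite $A$-module $K$.

Take $K=\Hom_\CC(\cE_o,\CC)$ and $B=\cE\otimes_AK$. A composition series of $K$ shows that $B$ is $\cM$-filtered, of rank $b=r^2|T|\leq b_0$. Evaluation defines a functional $\tau:B_o=\cE_o\otimes_AK\to\CC$. Trivialize $H$ at $o$ and consider
\[ \psi:H^0(B(m)\otimes I_\Gamma)\longrightarrow B_o\otimes Q\xrightarrow{\ \tau\otimes1\ }Q. \]
The vector space dual to $\Hom_A(V,\cF_o)$ is $V\otimes_AK=H^0(B(m)\otimes I_{\Gamma\cup Y})$, and the transpose of $\varphi$ is the restriction of $\psi$ to it. So we must prove that $U(-Y)=0$, where $U=\ker\psi$.

\vskip 2mm\noindent{\bf Claim:} $\tau$ is non-zero on $G_o$ for every non-zero $\cM$-filtered subbundle $G\subset B$.

\vskip 2mm\noindent{\bf Proof of the Claim:} We may assume that $G\in\cM$. Suppose first that $T=\{E_1,\dots,E_e\}$ is reduced. Then $B=\bigoplus E_i\otimes E_{i,o}^*$. The $E_i$ are stable and pairwise non-isomorphic, so $G=E_i\otimes\epsilon$ for some $i$ and some $0\neq\epsilon\in E_{i,o}^*$. The restriction of $\tau$ to $G_o$ is $\epsilon$.

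Suppose now that $T$ is the first neighbourhood of $E$ in $M$. Then $G\cong E$. The module $K$ is a sum of $r$ copies of $\Hom_\CC(A,\CC)$, and its socle is $E_o^*$. This gives an exact sequence
\[ 0\to E\otimes E_o^*\to B\to E\otimes E_o^*\otimes T_EM\to0. \]
When we apply $\Hom(E,-)$, the connecting map is, up to sign, the tensor product of the identity of $E_o^*$ with the Kodaira-Spencer map $T_EM\to\Ext^1(E,E)$. This map is injective. So $G$ lies in $E\otimes E_o^*$, and we conclude as before. This proves the Claim.

\vskip 2mm
For $G$ as in the Claim, the map $H^0(G(m)\otimes I_\Gamma)\to G_o\otimes Q$ is surjective since $m\gg0$. Hence
\[ \dim(U\cap H^0(G(m)))=(\nu-|\Gamma|)\rk G-(q+1). \]
Taking $G=B$ gives $\sigma:=\dim U/b=\nu-|\Gamma|-(q+1)/b$. So the displayed dimension is at most $\sigma\rk G$. The same inequality holds for all other saturated subsheaves by Lemma \ref{margin}, because $\nu-\sigma$ is bounded independently of $m$. Finally, $(q+1)/b-b\geq a+j+C$ by the choice of $q$, so $|Y|\geq\sigma+b$. Lemma \ref{balanced}(a) gives $U(-Y)=0$.
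\end{proof}

\section{Brill-Noether loci and variation of the points}

In this section the bundles are fixed and the set $Z$ moves. We determine the structure of the resulting loci in $\cC_N$ up to codimension $C$.

\begin{definition}
A finite collection of morphisms $\alpha_i$ of vector bundles on a smooth variety $P$ is {\bf versal} at a point $z$ if the derivative
\[ T_zP\longrightarrow\textstyle\bigoplus_i\Hom(\ker\alpha_i(z),\coker\alpha_i(z)) \]
is surjective.
\end{definition}

In local trivializations, versality means that $(z,g_i,h_i)\mapsto(g_i\alpha_i(z)h_i)$ is a submersion, where $g_i$ and $h_i$ are invertible matrices. So it is an open condition. Near a versal point we can split off an invertible block from each $\alpha_i$, and the entries of the remaining blocks are part of a system of coordinates. The locus where all the kernels have dimension at least $k$ is thus analytically the product of a smooth germ and of generic determinantal varieties. By \cite{ACGH}; Chapter II, it is normal and Cohen-Macaulay of the expected codimension. For a single morphism, a degeneracy locus of positive codimension is singular exactly along the next one.

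On a subvariety of $X^N$ of small codimension, most of the points can be moved freely. The following lemma lets us keep the other points away from the place of the collision.

\begin{lemma}\label{confine}
Let $\Sigma\subset X^N$ be a subvariety of codimension at most $c$, where $c\leq N$. After renumbering the factors, there is a proper closed subset $D\subset X$ such that $\Sigma\cap(X^{N-c}\times D^c)$ dominates $X^{N-c}$.
\end{lemma}
\begin{proof}
The case $c=0$ is clear. By induction on $c$, it suffices to find an index, say $N$, and a proper closed subset $D_1\subset X$ such that the image of $\Sigma\cap\{z_N\in D_1\}$ in $X^{N-1}$ has codimension at most $c-1$.

If $\Sigma$ is dense, take a general point for $D_1$. Otherwise its closure is not stable under arbitrary changes of each coordinate. After renumbering and shrinking $\Sigma$, we may therefore assume that all non-empty fibres of $\Sigma\to X^{N-1}$ have pure dimension $f\leq n-1$. If $z_N$ is constant on $\Sigma$, take its value for $D_1$. The image then has codimension at most $c-n$.

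If $z_N$ is not constant, take a general very ample divisor for $D_1$. Then $\Sigma\cap\{z_N\in D_1\}$ is non-empty of pure dimension $\dim\Sigma-1$. If $f=0$, its image has codimension at most $c-n+1\leq c-1$. If $f>0$, then $D_1$ meets a chosen fibre in dimension $f-1$. The image has dimension at least $\dim\Sigma-f$, and so codimension at most $c-n+f\leq c-1$.
\end{proof}

Keep Notation \ref{cluster}. For a surjective linear map $w=(w_1,\dots,w_j):Q\to\CC^j$, let $\Gamma_w$ be the subscheme with
\[\Gamma\subset\Gamma_w\subset\Gamma^+,\qquad I_{\Gamma_w}/I_{\Gamma^+}=\ker w.\]
It has length $\ell$.

\begin{lemma}\label{planar}
$\Gamma_w$ is a smooth point of $\Hilb^\ell(X)$ and lies in the closure of $\cC_\ell$.
\end{lemma}
\begin{proof}
The scheme $\Gamma_w$ lies on the smooth surface $x_3=\dots=x_n=0$. By Fogarty's theorem \cite{Fo}, it is smoothable on this surface, and its tangent space in the Hilbert scheme of the surface has dimension $2\ell$. Its conormal module in $X$ is the direct sum of its conormal module in the surface and $\cO_{\Gamma_w}^{n-2}$. So its tangent space in $\Hilb^\ell(X)$ has dimension $n\ell=\dim\cC_\ell$.
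\end{proof}

Let $F=E(m)$, and let $R$ be a finite subscheme, not containing $o$, with $H^1(F\otimes I_{\Gamma\cup R})=0$. Then we have an exact sequence
\begin{equation}\label{model}
0\to H^0(F\otimes I_{\Gamma_w\cup R})\to H^0(F\otimes I_{\Gamma\cup R})\xrightarrow{\varphi(w)}F_o^{\oplus j}\to H^1(F\otimes I_{\Gamma_w\cup R})\to0,
\end{equation}
where $\varphi(w)=(\varphi(w_1),\dots,\varphi(w_j))$. More precisely, the map (\ref{ev}) for $Z=\Gamma_w\cup R$ is the direct sum of $\varphi(w)$ and an isomorphism. The same holds locally in families.

\begin{theorem}\label{points}
Let $m\gg0$, $N\geq0$ and $k>\max\{0,\chi\}$. Let $E_1,\dots,E_e$ be distinct points of $\cM$, with $1\leq e\leq6$.
\begin{itemize}
\item[(a)] The evaluation maps {\rm(\ref{ev})} of $E_1,\dots,E_e$ form a versal collection on $\cC_N$ outside a closed subset of codimension greater than $C$.
\item[(b)] The closed set
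\[ \Sigma^k=\{Z\in\cC_N\mid h^0(E_i(m)\otimes I_Z)\geq k\text{ for all } i\} \]
has at most one irreducible component of codimension at most $C$. If there is one, its codimension is $ek(k-\chi)$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $F_i=E_i(m)$. If $N<C$, then $H^1(F_i\otimes I_Z)=0$ for all $Z$ and there is nothing to prove. Assume $N\geq C$, and let $\Sigma\subset\cC_N$ be any closed subvariety of codimension at most $C$. Lemma \ref{confine}, applied to a component of its preimage in $X^N$, gives a proper closed subset $D_\Sigma\subset X$ such that
\begin{equation}\label{free}
\text{for general } Z'\in\cC_{N-C}\text{ there is a set } S\subset D_\Sigma\text{ with } Z'\cup S\in\Sigma.
\end{equation}
If $N\leq\nu-a$, then all the groups $H^1(F_i\otimes I_{Z'\cup S})$ vanish by Proposition \ref{separate}. If $N\geq\nu+r+C$, then all the groups $H^0(F_i\otimes I_{Z'\cup S})$ vanish by Corollary \ref{rough}. In both cases every such $\Sigma$ contains a versal point outside $\Sigma^k$, and the theorem follows. So we may assume that $\nu-a<N<\nu+r+C$, that is,
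\begin{equation}\label{window}
\nu-a-j-C<N-j-C<\nu-a.
\end{equation}
In particular $N>\ell+C$, since $m\gg0$.

Let $\cH$ be the set of smooth points of $\Hilb^\ell(X)$ lying in the closure of $\cC_\ell$. Let $\cR$ be a projective resolution of the closure of $\cC_{N-\ell}$ in $\Hilb^{N-\ell}(X)$ which is an isomorphism over $\cC_{N-\ell}$. We use the same letter for a point of $\cR$ and for the subscheme it defines. Let $P\subset\cH\times\cR$ be the open set of disjoint pairs, and let $P^\circ\subset P$ be the open set of reduced pairs. The variety $P$ is smooth and carries a family of subschemes of length $N$. The map $P^\circ\to\cC_N$ is finite, \'etale and surjective. Define $\Sigma^k(P)\subset P$ by the same inequalities as $\Sigma^k$.

Fix a point $o\in X$ and coordinates at $o$. Call $R\in\cR$ \emph{good} if $o\notin R$, if $H^1(F_i\otimes I_{\Gamma\cup R})=0$ for all $i$, and if
\[ \varphi:Q^*\longrightarrow\textstyle\bigoplus_i\Hom\big(H^0(F_i\otimes I_{\Gamma\cup R}),F_{i,o}\big) \]
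is surjective. The good points form an open subset $\cR'\subset\cR$. Let $\cA\subset P$ be the set of pairs $(\Gamma_w,R)$ with $R$ good.

\vskip 2mm\noindent{\bf Claim 1:} The evaluation maps are versal on $P$ at every point of $\cA$, and at most one irreducible component of $\Sigma^k(P)$ meets $\cA$.

\vskip 2mm\noindent{\bf Proof of Claim 1:} Over $\cR'$ we have a surjection of vector bundles with fibres
\[ \Hom(Q,\CC^j)\longrightarrow\textstyle\bigoplus_i\Hom\big(H^0(F_i\otimes I_{\Gamma\cup R}),F_{i,o}^{\oplus j}\big). \]
By (\ref{model}), varying $w$ alone already gives versality. In each fibre of the target, the tuples whose kernels all have dimension at least $k$ form a product of generic determinantal varieties, which is irreducible or empty. The variety $\cR$ is irreducible, and surjectivity of $w$ is an open condition. Hence $\cA\cap\Sigma^k(P)$ is irreducible or empty. By versality it lies in the normal locus of $\Sigma^k(P)$, where distinct components are disjoint. This proves Claim 1.

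\vskip 2mm\noindent{\bf Claim 2:} If $o\notin D_\Sigma$, then the closure in $P$ of the preimage of $\Sigma$ in $P^\circ$ meets $\cA$.

\vskip 2mm\noindent{\bf Proof of Claim 2:} Choose a surjective $w$, and a general set $Y$ of $N-\ell-C$ points outside $D_\Sigma\cup\{o\}$. Then $|\Gamma\cup Y|=N-j-C$. By (\ref{window}), Proposition \ref{separate} applies to $Y$ and each $E_i$, and Proposition \ref{onto} applies to $Y$ and $T=\{E_1,\dots,E_e\}$.

By Lemma \ref{planar} there are sequences of reduced schemes $\Gamma_t\to\Gamma_w$ and $Y_t\to Y$ such that each $\Gamma_t\cup Y_t$ lies in the dense open set where (\ref{free}) holds. Choose $S_t\subset D_\Sigma$ with $\Gamma_t\cup Y_t\cup S_t\in\Sigma$. After passing to a subsequence, $S_t$ converges in $\Hilb^C(X)$ to a scheme $S$ supported on $D_\Sigma$, and $Y_t\cup S_t$ converges to a point $R\in\cR$. Since $S$ is disjoint from $\Gamma\cup Y$, the subscheme defined by $R$ is $Y\cup S$.

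Proposition \ref{separate} gives $H^1(F_i\otimes I_{\Gamma\cup R})=0$. The surjectivity of $\varphi$ in Proposition \ref{onto} persists on restricting to the subspaces $H^0(F_i\otimes I_{\Gamma\cup R})\subset H^0(F_i\otimes I_{\Gamma\cup Y})$. So $R$ is good, and the limit $(\Gamma_w,R)$ lies in $\cA$. This proves Claim 2.

\vskip 2mm
Since versality is open, the two claims show that every $\Sigma$ of codimension at most $C$ contains a versal point. This proves (a). It also shows that a component of $\Sigma^k$ of codimension at most $C$ has codimension $ek(k-\chi)$.

Finally, choose $o$ outside $D_\Sigma$ for all the finitely many components $\Sigma$ of $\Sigma^k$ of codimension at most $C$. By Claim 2, each of them is the image of a component of $\Sigma^k(P)\cap P^\circ$ whose closure meets $\cA$. By Claim 1 there is at most one such component. This proves (b).
\end{proof}

\section{Brill-Noether loci and variation of the bundle}

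We now fix a general set $Z$ and let the bundle move. Take $m_0$ so large that the results of sections 3 and 4 hold for $m\geq m_0$, and put $k'=k-\chi\geq1$.

\begin{proof}[Proof of Theorem \ref{main}]
We divide the proof into three claims.

\vskip 2mm\noindent{\bf Claim 1:} Let $M'\subset\cM$ be a smooth subvariety. For general $Z$, the map (\ref{ev}) is versal on $M'$ at every point.

\vskip 2mm\noindent{\bf Proof of Claim 1:} Consider the pairs $(E,Z)\in M'\times\cC_N$ at which (\ref{ev}) is not versal in the direction of $\cC_N$. By Theorem \ref{points}(a), they form a set of dimension less than $d+nN-C\leq nN$. So there are no such pairs over some dense open subset $\cC'\subset\cC_N$. On $M'\times\cC'$ the derivative
\[ T_EM'\oplus T_Z\cC'\longrightarrow\Hom(H^0(\widetilde E),H^1(\widetilde E)) \]
is then surjective everywhere. The finitely many strata on which $h^0(\widetilde E)$ is constant are smooth, and their tangent spaces are the kernels of this derivative. By generic smoothness we may shrink $\cC'$ so that every stratum is smooth over $\cC'$. The kernel then maps onto $T_Z\cC'$. Hence $T_EM'$ has the same image as $T_EM'\oplus T_Z\cC'$, which proves Claim 1.

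\vskip 2mm
Partition $\cM$ into finitely many smooth subvarieties and apply Claim 1 to each of them. The derivative along $M'$ is the restriction of the cup product
\[ \Ext^1(\widetilde E,\widetilde E)\longrightarrow\Hom(H^0(\widetilde E),H^1(\widetilde E)). \]
So this cup product is surjective for every $E\in\cM$. By Serre duality its transpose is the Petri map, and (i) follows.

Next apply Claim 1 to $M_{\rm reg}$ and to the members of a partition of $M\setminus M_{\rm reg}$ into smooth subvarieties. We find that $W^k_Z(M_{\rm reg})$ is empty or of pure dimension $\rho^k(M)$, and that it has the local structure stated in (iii). The rest of $W^k_Z(M)$ is empty or of dimension less than $\rho^k(M)$. Every component of the determinantal scheme $W^k_Z(M)$ has dimension at least $\rho^k(M)$, so it meets $M_{\rm reg}$. This proves (iii), and all of (ii) except existence.

\vskip 2mm\noindent{\bf Claim 2:} If $\rho^k(M)\geq0$, then $W^k_Z(M)\neq\emptyset$ for general $Z$.

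\vskip 2mm\noindent{\bf Proof of Claim 2:} We have $kk'\leq\dim M\leq d$. Thus $k,k'\leq d$ and $|\nu-N|=|k-k'|/r\leq d$. Let $E$ be a smooth point of $M$ and let $T=\Spec A$ be its first neighbourhood, so that $A=\CC\oplus T_E^*M$. Take $\Gamma$ as in Notation \ref{cluster} and a general set $Y$ of $N-\ell$ points. Then $|\Gamma\cup Y|=N-j$ is in the range of Proposition \ref{onto}.

The $A$-module $V$ of that proposition is free of rank $rj+\chi$, and $\cF_o^{\oplus j}$ is free of rank $rj$. Choose bases. By the proposition there is $w\in(Q^*)^{\oplus j}$ such that $\varphi(w):V\to\cF_o^{\oplus j}$ has matrix
\[ \begin{pmatrix}\mathrm{Id}_{rj-k'}&0\\0&L\end{pmatrix}, \]
where $L$ is a $k'\times k$ matrix whose entries are linearly independent elements of $T_E^*M$. Such an $L$ exists because $kk'\leq\dim M$. The kernel of $\varphi$ on $Q^*$ has dimension
\[ q+1-r|T|(rj+\chi)\geq q+1-b_0(j+d)\geq j. \]
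Adding general elements of this kernel to $w_1,\dots,w_j$, we may assume that $w:Q\to\CC^j$ is surjective.

Put $Z_0=\Gamma_w\cup Y$. By Lemma \ref{planar}, it is a smooth point of $\Hilb^N(X)$ in the closure of $\cC_N$. By (\ref{model}), taken over $T$, we have $h^0(E(m)\otimes I_{Z_0})=k$. Moreover, near $(E,Z_0)\in M\times\Hilb^N(X)$ the condition $h^0\geq k$ is given by $kk'$ equations whose differentials along $M$ are the entries of $L$. By the implicit function theorem, $W^k_Z(M)\neq\emptyset$ for all $Z$ in an analytic neighbourhood of $Z_0$. Since non-emptiness is a constructible condition, Claim 2 follows. This completes the proof of (ii).

\vskip 2mm
Assume from now on that $\rho:=\rho^k(M)\geq0$. For $1\leq e\leq6$ put
\[ \cW_e=\{(E_1,\dots,E_e,Z)\in M^e\times\cC_N\mid\text{the } E_i\text{ are distinct points of } W^k_Z(M)\}. \]

\noindent{\bf Claim 3:} At most one irreducible component of $\cW_e$ dominates $\cC_N$.

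\vskip 2mm\noindent{\bf Proof of Claim 3:} By (ii), such a component has dimension
\[ nN+e\rho=\dim M^e+(nN-ekk'). \]
The fibres of $\cW_e\to M^e$ are the sets $\Sigma^k$ of Theorem \ref{points}. Since $ekk'\leq6d=C$, each fibre has dimension at most $nN-ekk'$, and has at most one component of that dimension. So a component of $\cW_e$ dominating $\cC_N$ also dominates $M^e$, with general fibre of dimension $nN-ekk'$. Two distinct such components would give two distinct components of this dimension in the general fibre. This proves Claim 3.

\vskip 2mm
Suppose $\rho>0$. Then the components of $\cW_2$ dominating $\cC_N$ correspond to the orbits of the monodromy on the ordered pairs, equal or not, of irreducible components of $W^k_Z(M)$. If there were two components, there would be at least two orbits. This proves (iv).

Suppose $\rho=0$. Then $W^k_Z(M)$ is reduced and finite by (ii) and (iii). By Claim 3, the monodromy is transitive on ordered $e$-tuples of distinct points for each $e\leq6$. If there are at most six points, it is the symmetric group. Otherwise it is $6$-transitive, and every finite $6$-transitive group is alternating or symmetric by the classification of finite simple groups (see \cite{Ca}). This proves (v).
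\end{proof}

\section{Brill-Noether loci, Picard varieties and instanton bundles}

We end with two special cases. When $r=1$, the bundles $\widetilde E$ fill a whole connected component of $\Pic(\widetilde X)$. Theorem \ref{main} then takes the same form as the classical theorem, with the irregularity in place of the genus.

\begin{corollary}
Let $X$ be a smooth projective variety of dimension at least two, let $H$ be ample and put $g=h^1(\cO_X)$. Let $m\gg0$, and let $\widetilde X$ be the blow-up of $X$ at any number $N$ of general points. Let $J$ be the component of $\Pic(\widetilde X)$ containing $m\pi^*H-\Delta$, and put $\chi=\chi(\cO_X(m))-N$. For $k>\max\{0,\chi\}$, the locus
\[ W^k=\{L\in J\mid h^0(L)\geq k\} \]
is non-empty if and only if $\rho=g-k(k-\chi)\geq0$. In that case it is normal and Cohen-Macaulay of dimension $\rho$, with singular locus $W^{k+1}$. It is irreducible if $\rho>0$.
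\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to $M=\cM=\Pic^0(X)$.
\end{proof}

\begin{example}
Let $(X,H)$ be a principally polarized abelian variety of dimension $g\geq2$, and let $\theta$ be the class of the dual polarization on $J$. Use the normalized Poincar\'e bundle. The target of (\ref{ev}) is a sum of algebraically trivial line bundles. By Grothendieck-Riemann-Roch, the source has Chern character $m^g\exp(-\theta/m)$, and hence total Chern class $(1-\theta/m)^{m^g}$. With $k'=k-\chi$, the Porteous formula and the hook content formula give
\[ [W^k]=\prod_{\alpha=1}^{k}\prod_{\beta=1}^{k'}\frac{m^g+\beta-\alpha}{m(\alpha+\beta-1)}\cdot\theta^{kk'}. \]
If $kk'=g$, then $W^k$ is reduced and its number of points is $g!$ times this product. These are the analogues of the Castelnuovo numbers.
\end{example}

\begin{example}
Let $M$ be the component, of dimension $8c-3$, of the moduli space of instanton bundles on $\PP^3$ with $c_1=0$ and $c_2=c$ which contains the 't Hooft bundles. The sections of $E(1)$ are treated in \cite{CM}; Proposition 4.1. For $m\geq m_0(c)$ and a general set $Z$ of $N$ points, we have
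\[ \chi=2\tbinom{m+3}{3}-c(m+2)-2N. \]
Let $k>\max\{0,\chi\}$. By Theorem \ref{main}, there is a bundle $E\in M$ such that $E(m)$ has $k$ independent sections vanishing on $Z$ if and only if $k(k-\chi)\leq8c-3$. When this inequality is strict, such bundles form an irreducible family of dimension $8c-3-k(k-\chi)$.
\end{example}

\end{document}
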